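\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Rem}{\mathsf{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{#1}}

\title{A Short Proof of the Existence and Uniqueness\\ of Exact WKB Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Nikolaev's existence and uniqueness theorem for exact WKB solutions of singularly perturbed second-order linear ODEs.
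The main step is local.
Once the leading term is removed from the associated Riccati equation, every bounded solution has Gevrey asymptotics, because its remainders obey the recursion that defines the formal solution.
One induction therefore replaces the analysis in the Borel plane.
We also show that one of the two growth conditions in the theorem is redundant and that the other can be weakened.
\end{abstract}

{\small
\noindent\textbf{Keywords:} exact WKB analysis, Riccati equation, singular perturbations, Gevrey asymptotics, Nagumo estimates

\noindent\textbf{2020 MSC:} 34M60 (primary); 34E20, 34M30, 40G10

\setcounter{tocdepth}{2}
\tableofcontents
}

%=====================================================================
\section{Introduction}
%=====================================================================

Let $p$ and $q$ be holomorphic functions of a complex variable $x$ and a small complex parameter $\hbar$.
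Away from its turning points, the equation
\begin{equation}\label{ode}
  \hbar^2 \del_x^2 \psi + p\,\hbar\,\del_x \psi + q\,\psi = 0
\end{equation}
has two formal WKB solutions, which usually diverge.
The main theorem of Nikolaev's paper \cite{N1} gives conditions under which each of them is the Gevrey asymptotic expansion, as $\hbar \to 0$ in a halfplane, of exactly one normalised holomorphic solution.
Our aim is to prove that theorem with as little machinery as possible.

\paragraph{Results.}
We prove the theorem in full (Theorem~\ref{main}), including its assertion about bases.
A single substitution turns the Riccati equation associated with \eqref{ode} into
\[
  u = a + \hbar\,\big(\del_z u + bu - u^2\big),
\]
where $z$ is the Liouville coordinate.
A standard contraction along WKB rays gives a bounded solution (Lemma~\ref{exist}).
The main point is that boundedness is all one needs (Lemma~\ref{gevrey}).
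Indeed, the normalised remainders $\Rem_n u = \hbar^{-n}\big(u - \sum_{k<n} u_k \hbar^k\big)$ of any solution satisfy
\[
  \Rem_{n+1} u = \Rem_{n+1} a + \del_z \Rem_n u + \Rem_n (bu - u^2),
\]
so Cauchy's inequality on a small disc bounds them by $CM^n n!$, by induction on $n$.

The proof uses no Borel transform, convolution equation or majorant series.
It needs no prior estimate of the formal solution, no optimal truncation, and no comparison with an approximate solution.
Closed and nonclosed trajectories are treated in the same way.
We assume only elementary complex analysis, the contraction principle, and the basic existence theory of holomorphic ODEs.

The hypotheses can also be relaxed (Proposition~\ref{weaker}).
Along the rays, the coefficients need only be bounded to first order in $\hbar$, and the condition in \cite{N1} on the logarithmic derivative of the discriminant holds automatically.

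\paragraph{Brief literature review.}
The exact WKB method originates with Voros \cite{V}.
Borel summability of WKB solutions was proved for various classes of equations by Dunster, Lutz and Sch\"afke \cite{DLS}, by Bodine and Sch\"afke \cite{BS}, by Koike and Sch\"afke in unpublished work (see \cite[\S1.2.3]{I}), and by Nemes \cite{Nem}.
The theorem of \cite{N1} rests on the analysis of the Borel-transformed Riccati equation in \cite{N2}, which was recast on the spectral curve in \cite{N4}.
Summation theorems for nonlinear systems appear in \cite{N3} and in recent work on the Painlev\'e equations \cite{AMNO,ALM}.

The closest work to ours is the revised version of \cite{N3}, which already obtains a bounded solution by a contraction on a Borel disc.
Our induction uses Nagumo's weights \cite{Nag}, which Canalis-Durand, Ramis, Sch\"afke and Sibuya \cite{CRSS} applied to the coefficients of formal solutions.
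Section~\ref{previous} says more about what we borrow.

%=====================================================================
\section{Setting}
%=====================================================================

This section fixes the assumptions on \eqref{ode} and the class of solutions we look for.

\subsection{Background Assumptions}

Fix a domain $X \subset \mathbb{C}$ and a direction $\theta$.
The \emph{Borel disc} of diameter $\delta$ is
\[
  S_\theta(\delta) := \big\{ \hbar \neq 0 : \Re (e^{i\theta}/\hbar) > 1/\delta \big\},
\]
and its opening is the arc $A_\theta := (\theta - \frac{\pi}{2}, \theta + \frac{\pi}{2})$.

Suppose that a holomorphic function $F(x,\hbar)$ is given together with a formal series $\hat F = \sum F_k(x)\hbar^k$ with holomorphic coefficients.
Without assuming any relation between the two, we define the \emph{remainders}
\begin{equation}\label{remainder}
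  \Rem_n F := \hbar^{-n} \Big( F - \sum_{k<n} F_k \hbar^k \Big), \qquad n \geq 0 .
\end{equation}
Operations are applied to the function and to its series simultaneously.
Thus $FG$ comes with the series $\hat F \hat G$, and $\Rem_m F$ comes with $\sum F_{k+m}\hbar^k$.

We write $F \simeq \hat F$ \emph{uniformly} on a set $E$ if there are $C, M, \delta > 0$ such that
\begin{equation}\label{gevreydef}
  |\Rem_n F| \leq C M^n n! \qquad \text{on $E \times S_\theta(\delta)$, for all $n \geq 0$.}
\end{equation}
The relation holds \emph{locally uniformly} if it holds uniformly near each point, with $C, M, \delta$ depending on the point.
This is Gevrey asymptotics along the closed arc $\bar A_\theta$.

Throughout the paper, $p$ and $q$ are holomorphic on $X \times S_\theta(\delta_0)$ for some $\delta_0 > 0$, all diameters are at most $\delta_0$, and
\begin{equation}\label{background}
  p \simeq \hat p = \sum p_k \hbar^k, \qquad q \simeq \hat q = \sum q_k \hbar^k
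  \qquad \text{locally uniformly on $X$.}
\end{equation}

\subsection{Exact Solutions}

A function $\Psi$ has \emph{asymptotics along the open arc} $A_\theta$ if, for some series $\hat\Psi$, each $\Rem_n \Psi$ is bounded for small $\hbar$ in every closed subsector, locally uniformly in $x$.
These asymptotics are \emph{Gevrey} if, on each such subsector, the bounds have the form $CM^n n!$.

An \emph{exact solution} on a domain $U \subset X$ is a solution of \eqref{ode} of the form $e^{\chi/\hbar}\Psi$, where $\chi \in \mathcal{O}(U)[\hbar^{-1}]$ and $\Psi$ has asymptotics along $A_\theta$.
It is regarded as a germ at $\hbar = 0$, locally in $x$.
As in \cite{N1}, we write $\mathbb{ES}(U;A_\theta)$ for the exact solutions and $\mathbb{GES}(U;A_\theta)$ for those whose asymptotics are Gevrey.
Functions of these two forms that depend only on $\hbar$ make up $\mathcal{A}^{\exp}(A_\theta)$ and $\mathcal{G}^{\exp}(A_\theta)$.

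Two elements $\psi_+, \psi_-$ are a \emph{basis} of $\mathbb{ES}(U;A_\theta)$ if every element equals $c_+\psi_+ + c_-\psi_-$ for unique $c_\pm \in \mathcal{A}^{\exp}(A_\theta)$.
A basis of $\mathbb{GES}(U;A_\theta)$ is defined likewise, with $c_\pm \in \mathcal{G}^{\exp}(A_\theta)$.

%=====================================================================
\section{Formal WKB Solutions}
%=====================================================================

Here we put the Riccati equation into the form used below and recall the formal solutions.
A prime denotes $\del_x$.

\paragraph{The Riccati equation.}
The function $\exp\big(-\hbar^{-1}\int s\,dx\big)$ solves \eqref{ode} if and only if
\begin{equation}\label{riccati}
  \hbar s' = s^2 - ps + q .
\end{equation}
The zeros of $D_0 := p_0^2 - 4q_0$ are the \emph{turning points}.
Away from them, let $\rho$ be a square root of $D_0$, and put $\lambda := \frac12 (p_0 + \rho)$ and $\del_z := \rho^{-1}\del_x$.
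Then
\[
  \lambda^2 - p\lambda + q = \hbar\,(\Rem_1 q - \lambda\,\Rem_1 p),
  \qquad
  2\lambda - p = \rho - \hbar\,\Rem_1 p .
\]
Substitute $s = \lambda + \hbar\rho u$ into \eqref{riccati} and divide by $\hbar\rho^2$.
The result is the equivalent equation
\begin{equation}\label{standard}
  u = a + \hbar\,\big(\del_z u + bu - u^2\big),
\end{equation}
where
\begin{equation}\label{ab}
  b := \frac{\rho'}{\rho^2} + \frac{\Rem_1 p}{\rho},
  \qquad
  a := \frac{\lambda' + \lambda\,\Rem_1 p - \Rem_1 q}{\rho^2}
     = \del_z \Big(\frac{\lambda}{\rho}\Big) + \frac{\lambda}{\rho}\, b - \frac{\Rem_1 q}{\rho^2} .
\end{equation}
With $\hat a, \hat b$ in place of $a,b$, equation \eqref{standard} gives $u_0 = a_0$ and expresses $u_{n+1}$ through $u_0, \dots, u_n$.
So it has exactly one formal solution $\hat u = \sum u_k \hbar^k$.

\paragraph{The formal solutions.}
Let $U \subset X$ be a simply connected domain without turning points.
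Fix $x_0 \in U$ and a branch $\sqrt{D_0}$ on $U$.
For a sign $\alpha$, take $\rho = \alpha\sqrt{D_0}$.
Then $\hat s_\alpha := \lambda + \hbar\rho\hat u$ is the only formal solution of \eqref{riccati} with leading term $\lambda$.
The \emph{formal WKB solution} normalised at $x_0$ is
\begin{equation}\label{formal}
  \hat\psi_\alpha := e^{-\Phi_\alpha/\hbar}\,\hat\Psi_\alpha,
  \qquad
  \Phi_\alpha := \int_{x_0}^x \lambda\,dx,
  \qquad
  \hat\Psi_\alpha := \exp\Big( -\int_{x_0}^x \rho\,\hat u\,dx \Big).
\end{equation}
The notation $\psi \simeq \hat\psi_\alpha$ means $e^{\Phi_\alpha/\hbar}\psi \simeq \hat\Psi_\alpha$.

%=====================================================================
\section{WKB Geometry}
%=====================================================================

The only geometric fact we need is that WKB rays are the flow lines of $\del_z$.

\paragraph{Rays.}
The Liouville transformation is $\Phi(x) := \int_{x_0}^x \sqrt{D_0}\,dx$.
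The \emph{WKB $(\theta,\alpha)$-ray} from $y \in U$ is the maximal curve $x(t)$, $t \geq 0$, in $X \setminus \{D_0 = 0\}$ that starts at $y$ and satisfies
\[
  \Phi\big(x(t)\big) = \Phi(y) + \alpha e^{i\theta} t ,
\]
where $\Phi$ is continued analytically along the curve.
The ray is \emph{complete} if it is defined for all $t \geq 0$.
For $V \subset U$ and $R > 0$, let $V_{\theta,\alpha,R}$ be the set of points on the rays from $V$ at which $\Re(\alpha e^{-i\theta}\Phi) > R$.

Multiplying $\hbar$, $p$ and $\sqrt{D_0}$ by $e^{-i\theta}$, and $q$ by $e^{-2i\theta}$, preserves \eqref{ode}, the formal WKB solutions and the rays, and replaces $\theta$ by $0$.
\emph{In the rest of this section, and in all lemmas and proofs, we therefore take $\theta = 0$} and write $S(\delta) := S_0(\delta)$.

\paragraph{The flow.}
The functions $\rho, \lambda, a, b$ and the vector field $\del_z$ are single-valued on the double cover
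\[
  \Sigma := \{ (x,\rho) : x \in X,\ \rho^2 = D_0(x) \neq 0 \}.
\]
We embed $U$ in $\Sigma$ by $\rho = \alpha\sqrt{D_0}$.
Let $\phi_t$ be the flow of $\del_z$, that is, of the equation $dx/dt = 1/\rho$.
Since $\del_z \Phi = \alpha$, the ray from $y$ is the projection of $t \mapsto \phi_t(y)$.

If all rays from $U$ are complete, then $\phi_t : U \to \Sigma$ is defined, holomorphic and injective for every $t \geq 0$.
For open $V \subset U$, the set
\[
  V_+ := \bigcup_{t \geq 0} \phi_t(V) \subset \Sigma
\]
is then open, and each $\phi_t$ with $t \geq 0$ maps it holomorphically into itself.

%=====================================================================
\section{Exact WKB Solutions}
%=====================================================================

We keep assumption \eqref{background}, the point $x_0$ and the branch $\sqrt{D_0}$.

\subsection{Existence and Uniqueness}

The following is the main theorem of \cite[\S5.1]{N1}.

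\begin{thm}[Existence and uniqueness in a halfplane]\label{main}
Let $\alpha$ be a sign, and let $U \subset X$ be a simply connected domain that contains $x_0$ and no turning point.
Suppose that all WKB $(\theta,\alpha)$-rays from $U$ are complete.
Suppose also that each point of $U$ has a neighbourhood $V \subset U$ such that, for some $R > 0$,
\begin{enumerate}
\item[\textup{(1)}] $\frac{1}{\sqrt{D_0}}\,\del_x \log\sqrt{D_0}$ is bounded on $V_{\theta,\alpha,R}$;
\item[\textup{(2)}] $p/\sqrt{D_0} \simeq \hat p/\sqrt{D_0}$ and $q/D_0 \simeq \hat q/D_0$ uniformly on $V_{\theta,\alpha,R}$.
\end{enumerate}
Then, for some $\delta' \in (0,\delta_0]$, equation \eqref{ode} has exactly one holomorphic solution $\psi_\alpha$ on $U \times S_\theta(\delta')$ such that
\[
  \psi_\alpha(x_0,\hbar) = 1
  \qquad\text{and}\qquad
  \psi_\alpha \simeq \hat\psi_\alpha \quad\text{locally uniformly on $U$.}
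\]
If the hypotheses hold for both signs, then $\psi_+, \psi_-$ are a basis of $\mathbb{ES}(U;A_\theta)$ and of $\mathbb{GES}(U;A_\theta)$.
\end{thm}

The proof has three ingredients.
The first is the only place where conditions (1) and (2) are used.

\begin{lem}[Bounded coefficients]\label{coeff}
Under the hypotheses of Theorem~\ref{main}, for every open $V \Subset U$ there is $\delta > 0$ such that $a$, $\del_z a$ and $b$ are bounded on $V_+ \times S(\delta)$.
\end{lem}

\begin{lem}[A bounded solution]\label{exist}
Let all rays from $U$ be complete, and let $V \subset U$ be open.
Suppose that $|a|, |\del_z a|, |b| \leq N$ on $V_+ \times S(\delta)$, where $N \geq 1$ and $\delta \leq 1/(7N)$.
Then \eqref{standard} has a bounded holomorphic solution on $V_+ \times S(\delta)$.
\end{lem}

The third ingredient supplies all the asymptotic information.
It uses only \eqref{background} and makes no reference to rays.

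\begin{lem}[Bounded solutions are Gevrey]\label{gevrey}
Let $V \subset U$ be open.
Every bounded holomorphic solution $u$ of \eqref{standard} on $V \times S(\delta)$ satisfies $u \simeq \hat u$ locally uniformly on $V$.
\end{lem}

The lemmas and the theorem are proved in Appendix~\ref{proofs}.
The elementary facts about $\simeq$ that they use are proved in Appendix~\ref{basics}.

\begin{rem}[Conventions]
We read the statement in \cite{N1} as follows.
Its bounds are imposed on sectorial domains with opening $A_\theta$, each of which is taken there to contain a Borel disc, so we state them on Borel discs.
Its halfplane $\{\Re(\alpha e^{i\theta}z) > R\}$ is read with $e^{-i\theta}$, so that it contains the tails of the rays.
Its assertion about bases is read on $A_\theta$, the arc on which $\psi_\pm$ are constructed.
\end{rem}

\subsection{Weaker Hypotheses}

Because Lemma~\ref{gevrey} is local, no Gevrey bounds are needed at the far ends of the rays.
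Moreover, completeness of the rays already implies condition (1).

\begin{prop}\label{weaker}
Theorem~\ref{main} remains true if condition \textup{(1)} is deleted and condition \textup{(2)} is replaced by
\begin{enumerate}
\item[\textup{(2$'$)}] $\dfrac{p_0}{\sqrt{D_0}}$, $\dfrac{p-p_0}{\hbar\sqrt{D_0}}$ and $\dfrac{q-q_0}{\hbar D_0}$ are bounded on $V_{\theta,\alpha,R} \times S_\theta(\delta)$ for some $\delta > 0$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{proofweaker}.
It is not needed for Theorem~\ref{main}.

\begin{example}\label{ex}
Take $X = U = \{\Re x > -1,\ |\Im x| < 1\}$, $\theta = 0$, $\alpha = +$, $\delta_0 = \frac14$, and
\[
  p = 0, \qquad q = -\frac14 + \frac{\hbar}{1+\hbar x} .
\]
With $\sqrt{D_0} = 1$, the rays are horizontal halflines pointing to the right.
Every $x \in X$ is within distance $2$ of $[0,\infty)$, so $|\hbar^{-1} + x| \geq |\hbar|^{-1} - 2$ and hence $|1 + \hbar x| \geq \frac12$.
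This gives (2$'$).
Assumption \eqref{background} holds because $q$ is holomorphic near each point $(x,0)$.
Condition (2) fails, because $q_2 = -x$ is unbounded on every ray.
\end{example}

\subsection{Borel Summability}

Summability can be deduced afterwards from the theorem of Nevanlinna and Sokal \cite{Nev,S}, which says the following.
If \eqref{gevreydef} holds, then $\sum F_{k+1}\xi^k/k!$ converges near $\xi = 0$ and continues holomorphically, with at most exponential growth, to a tubular neighbourhood of $e^{i\theta}\mathbb{R}_+$.
Its Laplace transform is $F - F_0$, and the width and growth constants depend only on $C, M, \delta$.

Taking $F = e^{\Phi_\alpha/\hbar}\psi_\alpha$ shows that $\psi_\alpha$ is the locally uniform Borel sum of $\hat\psi_\alpha$ in the direction $\theta$.
This also holds under the hypotheses of Proposition~\ref{weaker}.

\subsection{Relation to Previous Work}\label{previous}

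\begin{rem}[The original proof]
The proof in \cite{N1,N2} Borel-transforms the Riccati equation and solves the resulting convolution equation by successive approximations.
These are controlled by a majorant series and the implicit function theorem.
Nevanlinna's theorem is used in both directions, and closed trajectories require a periodicity argument.
Lemmas~\ref{exist} and~\ref{gevrey} replace all of these steps.

We keep the reduction to a Riccati equation in the Liouville coordinate, and we use the flow on $\Sigma$ as in \cite{N4}.
The original proof also gives an explicit recursion for the Borel transform, which ours does not.
\end{rem}

\begin{rem}[Contractions on a Borel disc]
Lemma~\ref{exist} is the classical Lyapunov--Perron construction, and we claim no novelty for it.
In the present context, a contraction among bounded holomorphic functions on the product of a forward-invariant domain and a Borel disc appears in the revised version of \cite{N3}.
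Theorem~2.1 of that paper covers nonlinear systems and assumes factorial remainder bounds uniformly on the whole forward-invariant domain.
Here the fixed point equation is discarded once it has produced a bounded solution, and the Gevrey estimate is one induction on a disc.
This is why our argument applies to Example~\ref{ex}, whose coefficients have no such uniform bounds.

We have seen only the statement of that theorem and excerpts of its proof, and we have not seen the proofs of the summation theorems in \cite{AMNO,ALM}.
So we cannot offer a line-by-line comparison with these three papers.
\end{rem}

\begin{rem}[Overstable solutions]
The principle that bounded solutions of singularly perturbed equations have Gevrey expansions is familiar from the theory of overstable solutions \cite{BFSW,CRSS,FS}.
A standard route to it has three stages: estimate the formal series in Nagumo norms, build an approximate solution from it, and compare that with a true solution.
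Our simplification is to run the first stage on the remainders of the true solution instead of on the coefficients.
The other two stages are then unnecessary.
The bounds also hold on a whole Borel disc, as the theorem requires, because $\hbar$ is only a parameter in the induction.
\end{rem}

\appendix

%=====================================================================
\section{Basics of Gevrey Asymptotics}\label{basics}
%=====================================================================

The facts in this appendix are standard, and we prove them for completeness.
Let $S$ be a Borel disc or a sector at the origin, and put
\[
  |F|_n(x) := \sup_{\hbar \in S} |\Rem_n F(x,\hbar)| .
\]

\begin{lem}[Products]\label{product}
At any $x$ where $|F|_k$ and $|G|_k$ are finite for all $k \leq n$,
\[
  |FG|_n \leq \sum_{k=0}^n |F|_k\,|G|_{n-k} .
\]
\end{lem}

\begin{proof}
Expand $F$ to order $n$, and in the term $F_k\hbar^k G$ expand $G$ to order $n-k$.
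This gives
\[
  \Rem_n(FG) = \sum_{k<n} F_k\,\Rem_{n-k}G + (\Rem_n F)\,G .
\]
For $k < n$, the function $\Rem_k F = F_k + \hbar\,\Rem_{k+1}F$ tends to $F_k$ as $\hbar \to 0$, so $|F_k| \leq |F|_k$.
\end{proof}

\begin{lem}[Operations]\label{operations}
The locally uniform relation $F \simeq \hat F$ is preserved by sums, products, $\Rem_m$ and $\del_x$.
So are asymptotics and Gevrey asymptotics along the open arc.
The relation $\simeq$ is also preserved by $\exp$, by $\int_{x_0}^x$ on a simply connected domain, and by $F \mapsto 1/F$ if $F$ depends only on $\hbar$ and $F_0 \neq 0$.
\end{lem}

\begin{proof}
The map $\Rem_n$ is linear and commutes with $\del_x$ and $\int_{x_0}^x$, and Cauchy's inequality bounds derivatives.
For $\Rem_m$, use $\Rem_n\Rem_m = \Rem_{n+m}$ and $(n+m)! \leq 2^{n+m}\,n!\,m!$.

By Lemma~\ref{product}, finiteness of the $|F|_n$ passes to products.
Bounds of the form $CM^n n!$ amount to a bound on
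\[
  \|F\| := \sum_{n \geq 0} |F|_n \frac{\tau^n}{n!}
\]
for some $\tau > 0$.
Lemma~\ref{product} and $k!\,(n-k)! \leq n!$ give $\|FG\| \leq \|F\|\,\|G\|$.
Since $\Rem_n(e^F) = \sum_j \Rem_n(F^j)/j!$, it follows that $\|e^F\| \leq e^{\|F\|}$.

For the reciprocal, put $G := 1 - F/F_0$, so that $|G|_0 \leq \delta\,|G|_1$ on $S(\delta)$.
Shrinking first $\delta$ and then $\tau$ makes $\|G\| \leq \frac12$.
Then $F_0/F = \sum_j G^j$ has norm at most $2$.
\end{proof}

\begin{lem}[Watson--Nevanlinna uniqueness]\label{watson}
If $F(\hbar)$ is holomorphic on $S(\delta)$ and $F \simeq 0$, then $F = 0$.
\end{lem}

\begin{proof}
After shrinking $\delta$, we have $|F| \leq CM^n n!\,|\hbar|^n$ on $S(\delta)$ for all $n$.
Dividing by $(2M|\hbar|)^n n!$ and summing over $n$ gives
\[
  \log|F| \leq \log 2C - \frac{1}{2M|\hbar|} .
\]
The function $1/|\hbar|$ is not integrable on the boundary circle $|\hbar - \delta/2| = \delta/2$.
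By Fatou's lemma, the mean of $\log|F|$ over $|\hbar - \delta/2| = r$ therefore tends to $-\infty$ as $r \to \delta/2$.
Unless $F = 0$, Jensen's formula shows that this mean is finite and nondecreasing in $r$.
\end{proof}

%=====================================================================
\section{Proofs}\label{proofs}
%=====================================================================

\subsection{The Three Lemmas}

\begin{proof}[Proof of Lemma~\ref{coeff}]
Call a holomorphic function $g$ on $\Sigma \times S(\delta_0)$ \emph{tame} if, for every open $V \Subset U$, it is bounded on $V_+ \times S(\delta)$ for some $\delta$.
Sums and products of tame functions are tame.
If $g$ is tame, so is $\del_z g$.
Indeed, $(\del_z g)\circ\phi_t = \rho^{-1}\del_x(g\circ\phi_t)$, and Cauchy's inequality on a slightly larger $V$ bounds this uniformly in $t$.
By \eqref{ab} and $\lambda/\rho = \frac12(1 + p_0/\rho)$, it remains to show that
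\begin{equation}\label{four}
  \rho'/\rho^2, \qquad p_0/\rho, \qquad \Rem_1 p/\rho, \qquad \Rem_1 q/\rho^2
\end{equation}
are tame.

Let $B$ be a compact neighbourhood of a point of $U$, contained in the neighbourhood given by the hypotheses.
Since $\alpha\Phi\circ\phi_t = \alpha\Phi + t$, there is $T$ such that $\phi_t(B)$ lies over the corresponding set $V_{\theta,\alpha,R}$ for all $t > T$.
There the functions \eqref{four} are bounded, by (1) and by the cases $n = 0,1$ of (2).
On the compact set $\bigcup_{0 \leq t \leq T}\phi_t(B)$ they are bounded, for small $\delta$, by \eqref{background}.
Finitely many such $B$ cover any relatively compact subset of $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exist}]
For a bounded holomorphic function $g$ on $V_+ \times S(\delta)$, put
\[
  Kg(y,\hbar) := \int_0^\infty e^{-t/\hbar}\, g\big(\phi_t(y),\hbar\big)\,dt .
\]
Since $|e^{-t/\hbar}| \leq e^{-t/\delta}$, the function $Kg$ is holomorphic and $\sup|Kg| \leq \delta\sup|g|$.
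Differentiating
\[
  Kg\big(\phi_\sigma(y),\hbar\big) = e^{\sigma/\hbar}\int_\sigma^\infty e^{-t/\hbar}\, g\big(\phi_t(y),\hbar\big)\,dt
\]
at $\sigma = 0$ gives $(1 - \hbar\del_z)Kg = \hbar g$.

Consider the map $u \mapsto a + K(\del_z a + bu - u^2)$ on the holomorphic functions with $\sup|u| \leq 2N$.
It preserves this ball because $\delta(N + 2N^2 + 4N^2) \leq N$.
Its Lipschitz constant is at most $\delta(N + 4N) < 1$.
Its fixed point satisfies
\[
  (1 - \hbar\del_z)(u - a) = \hbar\,(\del_z a + bu - u^2),
\]
which is \eqref{standard}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gevrey}]
Let $B \Subset V$ be an open disc of radius at most $1$, and let $d = d(x) \leq 1$ be the distance from $x \in B$ to $\del B$.
By \eqref{background}, \eqref{ab} and Lemma~\ref{operations}, we can shrink $\delta$ and choose $C, L > 0$ so that, on $B$ and with $S = S(\delta)$,
\[
  |u|_0 \leq C, \qquad |1/\rho| \leq C, \qquad |a|_n,\ |b|_n \leq CL^n n! \quad (n \geq 0).
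\]
Form the remainders of $u$ with respect to $\hat u$, and put $M := L + 5C$.
We claim that
\begin{equation}\label{claim}
  |u|_n \leq C M^n n!\,d^{-n} \qquad \text{on $B$, for all $n \geq 0$.}
\end{equation}
This proves the lemma, since $d$ is bounded below near the centre of $B$.

The case $n = 0$ holds.
Assume \eqref{claim} up to $n$.
Both $u$ and $\hat u$ solve \eqref{standard}, and $\Rem_{n+1}(\hbar F) = \Rem_n F$ for any $F$.
Hence
\begin{equation}\label{recursion}
  \Rem_{n+1}u = \Rem_{n+1}a + \rho^{-1}\del_x\Rem_n u + \Rem_n\big((b-u)u\big).
\end{equation}
We bound the three terms by multiples of $E := CM^n (n+1)!\,d^{-n-1}$.
The first is at most $LE$.

For the second, take the circle of radius $d/(n+2)$ about $x$.
Its distance to $\del B$ is $d(n+1)/(n+2)$, so Cauchy's inequality gives
\[
  |\del_x\Rem_n u|
  \leq \frac{n+2}{d}\; CM^n n!\,\Big(\frac{n+2}{(n+1)d}\Big)^{n}
  = \Big(1 + \frac{1}{n+1}\Big)^{n+1} E
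  \leq 3E .
\]
So the second term is at most $3CE$.

For the third, note that $|b-u|_k \leq 2CM^k k!\,d^{-k}$ for $k \leq n$.
Lemma~\ref{product} then gives
\[
  |(b-u)u|_n
  \leq 2C^2M^n d^{-n}\sum_{k=0}^n k!\,(n-k)!
  \leq 2C^2M^n d^{-n}(n+1)!
  \leq 2CE .
\]
Altogether $|u|_{n+1} \leq (L + 5C)E = ME$, which is \eqref{claim} for $n+1$.
\end{proof}

\subsection{Existence and Uniqueness of Exact WKB Solutions}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove uniqueness first, in a form that also serves to patch solutions together.

\step{1. Uniqueness.}
Suppose that two holomorphic solutions $\psi, \tilde\psi$ on $U \times S(\delta)$ are both $\simeq \hat\psi_\alpha$ near $x_0$.
For each $x$ near $x_0$, Lemma~\ref{watson} shows that $e^{\Phi_\alpha/\hbar}(\psi - \tilde\psi)$ vanishes.
So $\psi = \tilde\psi$ everywhere, by the identity theorem.

\step{2. Existence.}
Let $V \Subset U$ be a simply connected domain containing $x_0$.
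Lemmas~\ref{coeff} and~\ref{exist} give a bounded solution $u$ of \eqref{standard} on $V \times S(\delta_V)$ for some $\delta_V > 0$.
By Lemma~\ref{gevrey}, $u \simeq \hat u$ locally uniformly on $V$.
The function
\[
  \psi_V := e^{-\Phi_\alpha/\hbar}\exp\Big(-\int_{x_0}^x \rho\,u\,dx\Big)
\]
solves \eqref{ode} and equals $1$ at $x_0$.
By Lemma~\ref{operations}, $\psi_V \simeq \hat\psi_\alpha$ locally uniformly on $V$.
Since \eqref{ode} is linear and $U$ is simply connected, $\psi_V$ extends to a holomorphic solution on $U \times S(\delta_V)$.

Fix one such domain $V_0$, and put $\psi_\alpha := \psi_{V_0}$ and $\delta' := \delta_{V_0}$.
By Step~1, $\psi_\alpha$ agrees with each $\psi_V$ over the smaller of the two Borel discs.
So $\psi_\alpha \simeq \hat\psi_\alpha$ locally uniformly on every $V$.
These domains cover $U$, because $U$ is homeomorphic to a disc.

\step{3. Basis.}
Assume the hypotheses for both signs, so that $\psi_\pm \in \mathbb{GES}(U;A_\theta)$.
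By Step~2, the functions $s_\pm(\hbar) := -\hbar\psi_\pm'(x_0,\hbar)$ satisfy $s_\pm \simeq \hat s_\pm(x_0,\hbar)$.
Their difference has leading term $\sqrt{D_0(x_0)} \neq 0$.
By Lemma~\ref{operations}, $1/(s_+ - s_-)$ is defined and has Gevrey asymptotics on a small Borel disc.

Comparing initial values at $x_0$ shows that any solution $\psi$ equals $c_+\psi_+ + c_-\psi_-$ for exactly one pair of germs, namely
\begin{equation}\label{coefficients}
  c_\pm = \mp\,\frac{\hbar\psi'(x_0,\hbar) + s_\mp\,\psi(x_0,\hbar)}{s_+ - s_-} .
\end{equation}
Let $\psi = e^{\chi/\hbar}\Psi$ be exact, so that $\hbar\psi' = e^{\chi/\hbar}(\chi'\Psi + \hbar\Psi')$.
We claim that $\chi'\Psi$ has asymptotics along $A_\theta$, which are Gevrey if those of $\Psi$ are.
By \eqref{coefficients} and Lemma~\ref{operations}, the same then holds for $e^{-\chi(x_0)/\hbar}c_\pm$, as required.

If $\hat\Psi = 0$, the claim follows from $\hbar^{-m}\Psi = \Rem_m\Psi$.
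Otherwise, let $\Psi_k$ be the first nonzero coefficient of $\hat\Psi$.
Equation \eqref{ode} reads
\[
  \hbar^2\Psi'' + (2\chi' + p)\,\hbar\Psi' + \big((\chi')^2 + \hbar\chi'' + p\chi' + q\big)\Psi = 0 .
\]
Suppose that $\chi'$ has degree $m \geq 1$ in $\hbar^{-1}$, with leading coefficient $g$.
Multiplying by $\hbar^{2m-k}$ and letting $\hbar \to 0$ gives $g^2\Psi_k = 0$, which is impossible on the domain $U$.
So $\chi'$ does not depend on $\hbar$, and the claim follows.
\end{proof}

\subsection{Weaker Hypotheses}\label{proofweaker}

We use Bieberbach's inequality \cite[Theorem~2.2]{D}: an injective holomorphic function $\gamma$ on the disc $|z| < r$ satisfies $|\gamma''(0)/\gamma'(0)| \leq 4/r$.

\begin{proof}[Proof of Proposition~\ref{weaker}]
Conditions (1) and (2) served only to show that the functions \eqref{four} are tame.
Condition (2$'$) does this for the last three.
We show that $\rho'/\rho^2$ is tame whenever all rays from $U$ are complete.

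Let $V \Subset U$.
By compactness there is $r > 0$ such that, for every $y \in V$, the function $\alpha(\Phi - \Phi(y))$ has an inverse branch $\iota_y : \{|z| < r\} \to U$ with $\iota_y(0) = y$.
For $t \geq 0$, the map $\Gamma := \phi_t\circ\iota_y$ is an injective integral curve of $\del_z$ in complex time.
Its projection $\gamma$ to $X$ satisfies
\[
  \frac{d\gamma}{dz} = \frac{1}{\rho}\circ\Gamma \neq 0,
  \qquad
  \frac{d^2\gamma}{dz^2}\Big/\frac{d\gamma}{dz} = -\frac{\rho'}{\rho^2}\circ\Gamma .
\]

Suppose that $\gamma(z_1) = \gamma(z_2)$ with $z_1 \neq z_2$.
Then $\Gamma(z_1)$ and $\Gamma(z_2)$ lie on opposite sheets of $\Sigma$.
Exchanging the sheets reverses $\del_z$, so $\gamma(z_1 + \zeta) = \gamma(z_2 - \zeta)$ for small $\zeta$, and hence on the convex set where both sides are defined.
Differentiating at $\zeta = (z_2 - z_1)/2$ shows that $d\gamma/dz$ vanishes at $(z_1+z_2)/2$, a contradiction.

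So $\gamma$ is injective, and Bieberbach's inequality gives $|\rho'/\rho^2| \leq 4/r$ at $\Gamma(0) = \phi_t(y)$.
This is an arbitrary point of $V_+$.
\end{proof}

%=====================================================================
\end{document}
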